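\documentclass[a4paper,12pt,leqno]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\DeclareMathOperator{\WF}{WF}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\adv}{\mathrm{adv}}
\newcommand{\ret}{\mathrm{ret}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ip}[2]{\langle #1\mid #2\rangle}

\begin{document}
\title{Hadamard states of the scalar field from the Sorkin--Johnston prescription}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study when the Sorkin--Johnston (SJ) prescription yields a Hadamard state of the free scalar field, in any dimension and for any mass and curvature coupling. We prove that it does so on every globally hyperbolic spacetime once it is softened by a smooth compactly supported weight, as was expected by Brum and Fredenhagen and by Sorkin. We then show that null boundaries need no softening: the original SJ-state of a regular double cone is Hadamard throughout its interior. Finally, we prove a converse. In Minkowski space, and more generally in any geodesically convex globally hyperbolic spacetime, the SJ-state of a relatively compact, connected, causally convex open set is Hadamard if and only if that set is a double cone. No regularity of the boundary is assumed.
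\end{abstract}

\section{Introduction}

A quantum field on a curved spacetime has no preferred state that depends locally and covariantly on the metric \cite{FV12a}. The Sorkin--Johnston prescription \cite{Joh09,AAS12} escapes this obstruction by using a whole spacetime region at once. The commutator function of the scalar field is regarded as a self-adjoint operator on the square-integrable functions over the region, and its positive part is taken as a two-point function. On relatively compact regions this gives a pure quasifree state, the \emph{SJ-state} \cite{FV12b}. To have a renormalised stress-energy tensor and Wick polynomials of the usual kind, one also wants the state to be Hadamard.

So far this question has been approached through examples. Fewster and Verch showed that the SJ-state of an ultrastatic slab is generically not Hadamard \cite{FV12b}. For a double cone, they showed that it cannot be continued across the boundary as a Hadamard state, but left open whether it is Hadamard inside \cite{FV13}. For the massless field in a flat two-dimensional double cone the eigenfunctions are known \cite{ABD12}, and Zhu and Yazdi \cite{ZY22} used series approximations and numerics to locate non-Hadamard behaviour on the boundary. A small-mass expansion in the same geometry was given in \cite{MS19}. We know of no result on the interior of a double cone in higher dimensions.

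Brum and Fredenhagen \cite{BF14} replaced the characteristic function of the region by a smooth cut-off. They proved that this gives Hadamard states on static and expanding spacetimes with compact Cauchy surfaces, for cut-offs depending only on time, and expected their construction to extend to general metrics. Sorkin \cite{Sor17} proposed a closely related `softening of the boundary' by a weight in the volume element, again in the expectation that the states would be Hadamard. Further softened states were studied by Wingham \cite{Win18}. To our knowledge, all existing proofs rest on separation of variables, and the general case has remained open.

In this paper we settle the softened case in general, and the unsoftened case on convex spacetimes. Theorem~\ref{thm soft} shows that every smooth compactly supported weight on every globally hyperbolic spacetime gives a Hadamard state. Theorem~\ref{thm cone} shows that the unsoftened SJ-state of a regular double cone is Hadamard. This applies to all double cones in Minkowski space and to all sufficiently small ones in any globally hyperbolic spacetime, so that each of them carries a pure Hadamard state determined by the metric and the field equation alone. Theorem~\ref{thm rigid} shows that, unless light rays refocus on the boundary, no region other than a double cone has a Hadamard SJ-state.

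Our starting point is the mechanism exhibited by Fewster and Lang for the Dirac field \cite{FL15}, building on \cite{FR15} and \cite{BF14}. They represent a weighted spacetime pairing of solutions by a self-adjoint operator, and obtain a state from its positive spectral projection. On an ultrastatic slab with weight $f(t)$, the operator consists of $2\times2$ blocks labelled by frequencies $\lambda$. The diagonal entries are governed by $\hat f(0)$ and have opposite signs, the off-diagonal entries are governed by $\hat f(2\lambda)$, and the Hadamard property comes from the rapid decay of the latter. We make this mechanism local in phase space. The part of $\hat f(0)$ is played by the integral of the weight along a null geodesic. That of $\hat f(2\lambda)$ is played by the local Fourier transform of the weight at the sum of two future-directed null covectors. Such a sum is timelike unless the two are parallel, so it detects a jump across a spacelike hypersurface, but not one across a null hypersurface.

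\section{The quantised free scalar field on globally hyperbolic spacetimes}

\subsection{Spacetimes, regions and double cones}

Throughout, $(M,g)$ is a smooth, connected, time-oriented and globally hyperbolic spacetime of dimension $d\geq2$ and signature $(+,-,\dots,-)$. By \cite{BS05} we may write $M=\mathbb{R}\times\Sigma$ and $g=\beta\,dt\otimes dt-h_t$, where the level sets of $t$ are spacelike Cauchy surfaces and $t$ increases to the future. Null geodesics are taken to be inextendible, so $t$ maps each of them diffeomorphically onto $\mathbb{R}$. Two of them are distinct if their images differ. We use elementary causal theory \cite[Chap.~14]{ONe83} without comment.

A \emph{region} is a nonempty, connected, relatively compact and causally convex open set $\Oc\subset M$. It satisfies $\Oc=I^+(\Oc)\cap I^-(\Oc)$. A \emph{double cone} is a nonempty set $\Oc=I^+(p_-)\cap I^-(p_+)$. We call it \emph{regular} if
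\begin{enumerate}
\item[(R1)] the sets $\left(\partial J^\mp(p_\pm)\setminus\{p_\pm\}\right)\cap I^\pm(p_\mp)$ are smooth null hypersurfaces;
\item[(R2)] no null geodesic through $p_+$ or $p_-$ meets $\Oc$.
\end{enumerate}

The spacetime is \emph{convex} if it is a normal neighbourhood of each of its points. Two points are then joined by exactly one geodesic, which is timelike precisely when they are chronologically related. Hence all double cones in a convex spacetime are regular, and distinct null geodesics meet at most once. Minkowski space is convex, and every point of a globally hyperbolic spacetime has arbitrarily small causally convex neighbourhoods that are convex and globally hyperbolic \cite{Min15}.

\subsection{The Klein--Gordon equation and its Green operators}

Let $P=\Box_g+V$, where $V$ is any smooth real function, for example $m^2+\xi R$. We write $E=E^\adv-E^\ret$ for the difference of its Green operators, and $E(f,h)=\int_M f\,Eh\vol$. Let $\Nc^\pm$ be the bundles of nonzero future- and past-directed null covectors, and $X$ the Hamiltonian vector field of $\frac12g^{-1}(k,k)$. A \emph{bicharacteristic} is a maximal integral curve of $X$ in $\Nc^+\cup\Nc^-$. It has the form $\gamma(s)=(c(s),\dot c(s)^\flat)$ for an affinely parameterised null geodesic $c$.

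We use the standard conventions for wave-front sets \cite{Hor}. For an operator, $\WF'$ denotes the wave-front set of its kernel with the sign of the second covector reversed. The following facts are well known; see \cite{BGP07}, \cite{FV12b} and \cite[\S6.5]{DH72}.
\begin{enumerate}
\item[(E1)] $E$ is real, antisymmetric and continuous from $L^2_{\mathrm{comp}}(M)$ to $L^2_{\mathrm{loc}}(M)$. It extends to compactly supported distributions $w$, and $EPw=0$ for all of them.
\item[(E2)] $\WF'(E)$ consists of the pairs $(\gamma(s),\gamma(0))$, where $\gamma$ is a bicharacteristic. Off the diagonal of $T^*M\setminus0$, the set $\WF'(E^\adv)$ (resp., $\WF'(E^\ret)$) contains only those of these pairs with $c(s)$ in the causal past (resp., future) of $c(0)$.
\end{enumerate}

Let $\Psi^m$ denote the classical pseudodifferential operators of order $m$ with compactly supported kernels. For $Q\in\Psi^m$ we write $\sigma(Q)$ for the principal symbol and regard $\WF'(Q)$ as a subset of $T^*M\setminus0$. Then $[P,Q]\in\Psi^{m+1}$ and
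\begin{equation}\label{eq comm}
\sigma([P,Q])=2\iu\,X\sigma(Q).
\end{equation}
An operator is \emph{negligible along} $Z\subset T^*M\setminus0$ if it is a finite sum of terms $wR$, where $w\in L^\infty(M)$, $R\in\bigcup_m\Psi^m$ and $\WF'(R)\cap Z=\emptyset$.

Fix $(x_0,k_0)\in T^*M\setminus0$ and a chart around $x_0$, and put $e_k(x)=e^{\iu k\cdot x}$. A \emph{window} consists of a compact neighbourhood $K$ of $x_0$ in the chart, together with the part $\Gamma$ of a conic neighbourhood of $k_0$ in which $|k|\geq1$. Let $\Cc^\infty_K$ be the Fr\'echet space of smooth functions supported in $K$. For a linear map $Y:\Cc_0^\infty(M)\to L^2_{\mathrm{loc}}(M)$, we write $Y\approx0$ if there is a window with the following property: for every compact $L\subset M$ and every $N$, some continuous seminorm $\nu$ satisfies
\[
\|Y(be_k)\|_{L^2(L)}\leq|k|^{-N}\nu(b),\qquad b\in\Cc^\infty_K,\ k\in\Gamma .
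\]
If $k_0\in\Nc^+$, we let $\gamma$ be the bicharacteristic with $\gamma(0)=(x_0,k_0)$, and $\gamma_\pm$ its two halves $\{\gamma(s)\mid\pm s\geq0\}$.

\begin{lem}\label{lem neg}
If $k_0$ is not null, then $E\approx0$. If $k_0\in\Nc^+$ and $R_\pm$ is negligible along $\gamma_\pm$, then $R_-E^\adv\approx0$ and $R_+E^\ret\approx0$.
\end{lem}
\begin{proof}
Bounded factors on the left are harmless, so we may take $R_\pm$ to be pseudodifferential. Let $Y$ be one of the three operators. By (E2), no element of $\WF'(Y)$ has a vanishing component, and none has $(x_0,k_0)$ as its second component. The latter remains true on a conic neighbourhood of $(x_0,k_0)$. For $E$ this is because the non-null covectors form an open set, and in the other cases it is because $\WF'(Y)$ is closed and $R_\pm$ has compact support. The estimate on a window inside this neighbourhood follows from the definition of the wave-front set.
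\end{proof}

\subsection{CCR-quantisation and the Hadamard condition}

For an open set $\Oc\subset M$, let $\mathfrak{W}(\Oc)$ be the Weyl algebra over the quotient of $\Cc_0^\infty(\Oc,\mathbb{R})$ by the radical of the form $E$. If $\Oc$ is causally convex, this is the usual algebra of $\Oc$ as a spacetime in its own right. A quasifree state is determined by its two-point function $W$, which satisfies
\[
W(\bar f,f)\geq0,\qquad W(f,h)-W(h,f)=\iu E(f,h).
\]
Following Radzikowski \cite{Rad96}, the state is \emph{Hadamard} if $W$ is a distribution and, over $\Oc\times\Oc$,
\begin{equation}\label{eq Had}
\WF(W)=\WF(E)\cap(\Nc^-\times\Nc^+).
\end{equation}
(The two cones are exchanged in the Fourier convention of \cite{Rad96,FL15}.) We will verify this by a test in one variable, a form of the criterion of Strohmaier, Verch and Wollenberg \cite{SVW02}.

\begin{lem}\label{lem test}
Let $W$ be a distributional two-point function on $\Oc$. Suppose that every $(x_0,k_0)\in T^*\Oc\setminus0$ with $k_0\notin\Nc^-$ has a window with $K\subset\Oc$ such that $w_b(k):=W(\overline{be_k},be_k)$ decays rapidly in $\Gamma$ for each $b\in\Cc^\infty_K$. Then \eqref{eq Had} holds.
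\end{lem}
\begin{proof}
For real $b,b'$, the Cauchy--Schwarz inequality bounds the Fourier transform of $(b\otimes b')W$ at $(k,k')$ by $w_b(k)^{1/2}w_{b'}(-k')^{1/2}$. Both factors are polynomially bounded, so the hypothesis gives $\WF(W)\subset(\Nc^-\cup0)\times(\Nc^+\cup0)$. Thus $W$ and its transpose have disjoint wave-front sets. Their difference is $\iu E$, so the union of these two sets is $\WF(E)$. Now (E2) yields \eqref{eq Had}.
\end{proof}

\section{SJ-states on relatively compact open sets}

Let $\Oc\subset M$ be nonempty, open and relatively compact. A \emph{weight} on $\Oc$ is a function $\rho\in L^\infty(M)$ that vanishes outside $\Oc$ and has a positive lower bound on each compact subset of $\Oc$. On the Hilbert space $\Hc=L^2(\Oc,\rho\vol)$ we define
\[
Au=\iu E(\rho u)|_\Oc .
\]
By (E1), $A$ is bounded and self-adjoint. Let $\Pi$ be its spectral projection for $(0,\infty)$, and write $A=A^+-A^-$ with $A^+=A\Pi$. Restrictions to $\Oc$ will be left implicit. We set
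\begin{equation}\label{eq W}
W_\rho(f,h)=\ip{\bar f/\rho}{A^+(h/\rho)}=\iu\,\ip{\bar f/\rho}{\Pi Eh},\qquad f,h\in\Cc_0^\infty(\Oc).
\end{equation}
The next lemma is essentially contained in \cite{FV12b,BF14}.

\begin{lem}
$W_\rho$ is the two-point distribution of a pure quasifree state $\omega_\rho$ on $\mathfrak{W}(\Oc)$.
\end{lem}
\begin{proof}
By \eqref{eq W}, $W_\rho$ is a distribution of positive type which vanishes on the radical of $E$. Complex conjugation anticommutes with $A$ and so exchanges $A^+$ and $A^-$. This gives the commutation relation. The one-particle map is $f\mapsto(A^+)^{1/2}(f/\rho)\in\Pi\Hc$, for real $f$. The functions $f/\rho$ are dense among the real elements of $\Hc$, and every $u\in\Pi\Hc$ equals $\Pi(u+\bar u)$. The one-particle map therefore has dense range, which is equivalent to purity \cite[Lem.~A.2]{KW91}.
\end{proof}

If $\rho$ is the characteristic function of $\Oc$, then $\omega_\rho$ is the \emph{SJ-state of $\Oc$}. If $0\leq\rho\in\Cc_0^\infty(M)$ and $\Oc=\{\rho>0\}$, we call $\omega_\rho$ a \emph{softened SJ-state}.

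\subsection{Transparent weights give Hadamard states}

Let $\theta$ be the Heaviside function. We call $\rho$ \emph{transparent along} a null geodesic $c$ if, near each point $y$ of $c$, it is either smooth or equal almost everywhere to
\[
\rho_0+\theta(u)\rho_1 .
\]
Here $\rho_0$ and $\rho_1$ are smooth, and $u$ is a smooth defining function of a null hypersurface which $c$ crosses transversally at $y$. Only finitely many such jumps can occur on $c$, so the integral of $\rho$ along $c$ is well defined.

\begin{thm}\label{thm main}
Let $\rho$ be a weight on $\Oc$ that is transparent along every null geodesic meeting $\Oc$. Then $\omega_\rho$ is Hadamard.
\end{thm}

Nothing is assumed along geodesics that miss $\Oc$ or only graze it. We will show that $A$ acts on solutions of negative frequency, to leading order, as multiplication by a negative function. We then deduce that $\Pi$ annihilates these solutions to all orders.

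Until the proof of the theorem, fix $(x_0,k_0)\in\Nc^+$, with bicharacteristic $\gamma$ and geodesic $c$, and assume that $\rho$ is transparent along $c$. The first lemma is the usual transport construction for operators of real principal type \cite{DH72}.

\begin{lem}\label{lem transport}
Let $B\in\Psi^0$.
\begin{enumerate}
\item[(a)] There are $Q_\pm\in\Psi^{-1}$ such that $\WF'(B-[P,Q_\pm])$ misses $\gamma_\pm$ and
\[
\sigma(Q_--Q_+)(x_0,k_0)=\frac1{2\iu}\int\sigma(B)(\gamma(s))\,ds .
\]
\item[(b)] Let $u$ be smooth and real on a neighbourhood $U$ of $c(s_*)$, and let $u\circ c$ have a simple zero at $s_*$. Then there is $\tilde Q\in\Psi^{-1}$, with kernel supported in $U\times U$, such that $\gamma(s_*)\notin\WF'(B-[P,u\tilde Q])$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $u$ be as in (b) and let $J\ni s_*$ be a compact parameter interval. The field $X$ is homogeneous of degree one and transversal to $\{u=0\}$ at $\gamma(s_*)$, and $c(J)$ is embedded. Hence $\gamma(J)$ has a conic neighbourhood $\mathcal V$ which is a flow box for $X/|k|$ over a piece of $\{u=0\}$, where $|k|$ is an auxiliary Riemannian norm. We may assume that $Xt>0$ on $\mathcal V$. If $r$ is smooth and homogeneous of degree $-j$, the equation $2\iu Xq=r$ has a unique solution on $\mathcal V$ that vanishes on this piece, and it is homogeneous of degree $-j-1$.

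Fix a cut-off $\chi$, homogeneous of degree zero, supported in $\mathcal V$ and equal to one on an open conic neighbourhood $\mathcal V'$ of $\gamma(J)$. Put $B_0=B$. Given $B_j\in\Psi^{-j}$, let $q_j$ be the solution for $r=\sigma(B_j)$, and choose $Q_j\in\Psi^{-j-1}$ with principal symbol $\chi q_j$. By \eqref{eq comm}, $B_j-[P,Q_j]$ agrees microlocally on $\mathcal V'$ with some $B_{j+1}\in\Psi^{-j-1}$. An asymptotic sum $Q\sim\sum_jQ_j$ then satisfies
\[
\WF'(B-[P,Q])\cap\mathcal V'=\emptyset,\qquad
\sigma(Q)(\gamma(s))=\frac1{2\iu}\int_{s_*}^s\sigma(B)(\gamma(s'))\,ds'\quad(s\in J).
\]

For (b), take $J=\{s_*\}$ and $\mathcal V$ small. Each $q_j$ is divisible by $u$, so we may choose $Q_j=u\tilde Q_j$ and $\tilde Q\sim\sum_j\tilde Q_j$, with all kernels supported in a fixed compact subset of $U\times U$.

For (a), choose $t_*$ so that $x_0$ and the support of $B$ lie in $\{t>t_*+1\}$. Take $u=t-t_*$ and $J=[s_*,0]$. Inductively, all $q_j$ vanish for $t\leq t_*+1$, and all the operators may be chosen with $\WF'$ contained in $\{t\geq t_*+1\}$. Thus $\WF'(B-[P,Q])$ also misses $\gamma(s)$ for $s\leq s_*$, and we set $Q_-=Q$. The operator $Q_+$ is obtained in the same way from a level set of $t$ in the future.
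\end{proof}

The null character of the jumps enters only through the next lemma.

\begin{lem}\label{lem jump}
There are $B\in\Psi^0$ and an operator $R$, negligible along $\gamma$, such that
\[
E(\rho\varphi)=E(B\varphi+R\varphi)
\]
for every smooth solution of $P\varphi=0$, and $\int\sigma(B)(\gamma(s))\,ds=\int\rho(c(s))\,ds$.
\end{lem}
\begin{proof}
The assertion is linear in $\rho$. By a partition of unity, it suffices to treat three kinds of compactly supported functions. For a smooth one, take $B=\rho$ and $R=0$. For a bounded one that vanishes near $c$, take $B=0$ and $R=\rho$. There remains $\rho=\theta(u)\rho_1$, where $\rho_1\in\Cc_0^\infty(U)$ and $u$ defines a null hypersurface in $U$ which $c$ meets only at $y=c(s_*)$, transversally.

For any $v\in\Cc_0^\infty(U)$, the Leibniz rule gives
\begin{equation}\label{eq null}
P\bigl(\theta(u)uv\bigr)-\theta(u)P(uv)=g^{-1}(du,du)\,v\,\delta(u)=0,
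\end{equation}
because the hypersurface is null. Apply Lemma~\ref{lem transport}(b) to multiplication by $\rho_1$, and put $Q=u\tilde Q$ and $C=\rho_1-[P,Q]$. Taking $v=\tilde Q\varphi$ in \eqref{eq null}, we find
\[
P\bigl(\theta(u)Q\varphi\bigr)=\theta(u)[P,Q]\varphi=\rho\varphi-\theta(u)C\varphi .
\]
Hence $E(\rho\varphi)=E(\theta(u)C\varphi)$ by (E1).

Since $\gamma(s_*)\notin\WF'(C)$, there is $\zeta\in\Cc_0^\infty(U)$, equal to one near $y$, such that $\WF'(\zeta C)$ misses $\gamma$. The function $(1-\zeta)\theta(u)$ is smooth near $c\cap U$, so it agrees near that set with some bounded $\vartheta\in\Cc^\infty(U)$. Put $B=\vartheta C$. Then
\[
R:=\theta(u)C-B=\theta(u)\zeta C+\bigl((1-\zeta)\theta(u)-\vartheta\bigr)C
\]
is negligible along $\gamma$. On $\gamma$ we have
\[
\sigma(B)=\theta(u)\sigma(C)=\rho-2\iu\,\theta(u)\,\frac{d}{ds}\sigma(Q).
\]
The last term integrates to zero, because $\sigma(Q)\circ\gamma$ has compact support in $c^{-1}(U)$ and vanishes at $s_*$.
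\end{proof}

\begin{prop}\label{prop intertwine}
There is $Q\in\Psi^{-1}$ such that
\[
\iu E\rho E+EQ\approx0,\qquad\sigma(Q)(x_0,k_0)=\frac12\int\rho(c(s))\,ds .
\]
\end{prop}
\begin{proof}
Take $B$ and $R$ from Lemma~\ref{lem jump}, and $Q_\pm$ from Lemma~\ref{lem transport}(a). Put $R_\pm=B-[P,Q_\pm]$. For $f\in\Cc_0^\infty(M)$, the function $w=Q_-E^\adv f-Q_+E^\ret f$ has compact support, and
\[
Pw=BEf+(Q_--Q_+)f-R_-E^\adv f+R_+E^\ret f .
\]
We apply $E$ and use Lemma~\ref{lem jump} with $\varphi=Ef$, obtaining
\[
E\rho E+E(Q_--Q_+)=E\bigl(RE+R_-E^\adv-R_+E^\ret\bigr).
\]
The operator in brackets is $\approx0$ by Lemma~\ref{lem neg}, and its values are supported in a fixed compact set. By (E1), the whole right-hand side is $\approx0$. So $Q=\iu(Q_--Q_+)$ has both properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm main}]
Let $x_0\in\Oc$ and $0\neq k_0\notin\Nc^-$. For a window with $K\subset\Oc$, define
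\[
T_k:\Cc^\infty_K\longrightarrow\Hc,\qquad T_kb=\Pi E(be_k).
\]
By \eqref{eq W}, $W_\rho(\overline{be_k},be_k)\leq\|b/\rho\|\,\|T_kb\|$. In view of Lemma~\ref{lem test}, it suffices to find one window on which, for every $n=0,1,2,\dots$, there is a continuous seminorm $\nu_n$ with
\begin{equation}\label{eq induction}
\|T_kb\|\leq|k|^{-n}\nu_n(b),\qquad b\in\Cc^\infty_K,\ k\in\Gamma .
\end{equation}
If $k_0$ is not null, this follows from Lemma~\ref{lem neg}.

Let $k_0\in\Nc^+$, and take $Q$ from Proposition~\ref{prop intertwine}. Its symbol at $(x_0,k_0)$ is strictly positive, since $\rho\geq0$ everywhere and $\rho$ has a positive lower bound near $x_0$. Choose a window on which the proposition applies and on which
\[
a_k(x):=|k|\,\sigma(Q)(x,k)\quad\text{satisfies}\quad\operatorname{Re}a_k\geq\kappa>0 .
\]
All $x$-derivatives of $a_k$ are bounded on $K$, uniformly in $k$. For $n=0$, \eqref{eq induction} follows from (E1). Suppose that it holds for some $n$.

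The expansion of a pseudodifferential operator on an oscillating function \cite[\S18.1]{Hor} reads
\[
Q(be_k)=\bigl(|k|^{-1}a_kb+|k|^{-2}L_kb\bigr)e_k+r_k(b).
\]
Here the $L_k$ are differential operators of a fixed order (depending on $n$), whose coefficients are bounded in $\Cc^\infty$ uniformly in $k$. The remainder has fixed compact support, and $|k|^{n+2}\|r_k(b)\|_{L^2}$ is bounded by a seminorm of $b$. Now $\iu\Pi E\rho E(be_k)=A^+T_kb$. Applying $|k|\Pi$ to the relation in Proposition~\ref{prop intertwine}, we therefore obtain
\[
\Delta_kb:=|k|A^+T_kb+T_k(a_kb)=-|k|^{-1}T_k(L_kb)+O(|k|^{-n-1}),
\]
with the implied constant a seminorm of $b$. The $L_k$ are equicontinuous on $\Cc^\infty_K$, so the induction hypothesis gives
\begin{equation}\label{eq Delta}
\|\Delta_kb\|\leq|k|^{-n-1}\nu(b)
\end{equation}
for some continuous seminorm $\nu$.

We recover $T_k$ from $\Delta_k$ by the classical integral formula for Sylvester's equation \cite{Hei51}. Indeed,
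\[
\frac{d}{ds}\Bigl(e^{-s|k|A^+}T_k(e^{-sa_k}b)\Bigr)=-e^{-s|k|A^+}\Delta_k(e^{-sa_k}b).
\]
For $s\geq0$ the operators $e^{-s|k|A^+}$ are contractions, and $e^{-sa_k}b\to0$ in $\Cc^\infty_K$ as $s\to\infty$. Hence
\[
T_kb=\int_0^\infty e^{-s|k|A^+}\Delta_k(e^{-sa_k}b)\,ds .
\]
Derivatives of $e^{-sa_k}$ in $x$ produce only powers of $s$. So there is a continuous seminorm $\nu'$ with $\nu(e^{-sa_k}b)\leq e^{-\kappa s/2}\nu'(b)$ for all $s\geq0$ and $k\in\Gamma$. By \eqref{eq Delta}, the estimate \eqref{eq induction} holds for $n+1$, with $\nu_{n+1}=2\nu'/\kappa$.
\end{proof}

\subsection{Softened SJ-states and SJ-states of regular double cones are Hadamard}

A smooth weight is transparent along every null geodesic, so Theorem~\ref{thm main} has the following immediate consequence.

\begin{thm}\label{thm soft}
Let $M$ be any globally hyperbolic spacetime, and let $\rho\in\Cc_0^\infty(M)$ be nonnegative and not identically zero. Then the softened SJ-state $\omega_\rho$ is a pure quasifree Hadamard state on $\{\rho>0\}$.
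\end{thm}

This includes the states of \cite{BF14}, which are defined by the positive part of $\iu fEf$ on $L^2(M)$ for a real $f\in\Cc_0^\infty(M)$. Indeed, for $\rho=f^2$, multiplication by $f$ is an isometry from $\Hc$ into $L^2(M)$ which intertwines $A$ with $\iu fEf$. The two prescriptions therefore agree on any open set where $f=1$.

\begin{thm}\label{thm cone}
The SJ-state of a regular double cone is Hadamard.
\end{thm}
\begin{proof}
Let $\Oc=I^+(p_-)\cap I^-(p_+)$, and let $c$ be a future-directed null geodesic meeting $\Oc$. Then $c^{-1}(\Oc)$ is an interval $(s_-,s_+)$. The point $y=c(s_+)$ lies in $I^+(p_-)\cap\partial J^-(p_+)$, and differs from $p_+$ by (R2). By (R1), $\Oc$ is one side of a smooth null hypersurface near $y$. The only null direction tangent to this hypersurface at $y$ is that of a null geodesic from $y$ to $p_+$, so $c$ is transversal by (R2). Thus $c$ leaves $J^-(p_+)$ at $y$, and a future-directed causal curve cannot return to this set. The same argument applies at $s_-$. Hence the characteristic function of $\Oc$ is transparent along $c$, and Theorem~\ref{thm main} applies.
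\end{proof}

\subsection{Only double cones have Hadamard SJ-states}

This subsection is devoted to the following converse.

\begin{thm}\label{thm rigid}
Let $\Oc$ be a region such that distinct null geodesics have at most one common point on $\partial\Oc$. If the SJ-state of $\Oc$ is Hadamard, then $\Oc$ is a double cone.

In particular, in Minkowski space or any other convex globally hyperbolic spacetime, the SJ-state of a region is Hadamard if and only if the region is a double cone.
\end{thm}

The second statement follows from the first and Theorem~\ref{thm cone}. To prove the first, we study the future boundary
\[
\Sc=\partial I^-(\Oc)\cap I^+(\Oc)\subset\partial\Oc
\]
of an arbitrary region $\Oc$. It is an achronal Lipschitz hypersurface. Near any $y\in\Sc$, the set $\Oc$ coincides with $I^-(\Oc)$. Locally, therefore, $\Oc$ contains $I^-(y)$ and $M\setminus\Oc$ contains $I^+(y)$.

A past-directed null geodesic from $y\in\Sc$ lies in the closure of $I^-(\Oc)$, and remains in $I^-(\Oc)$ once it has reached it. There are thus two possibilities. Either it passes immediately into $\Oc$, and we call it \emph{entering}, or an initial segment lies in $\Sc$, and we call it a \emph{generator}. We use the same words for its future-directed tangent covectors at $y$.

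The analytic part of the argument is the next lemma. It probes the boundary with a product of two geometrical optics solutions, a device familiar from inverse problems \cite{RS88}.

\begin{lem}\label{lem touch}
Let $\Oc$ be a region whose SJ-state is Hadamard. Let $k,k'$ be non-parallel entering covectors at $y\in\Sc$, whose geodesics have no other common point on $\partial\Oc$. Then there is no smooth real function $\psi$ with $\psi(y)=0$ and $d\psi(y)=k+k'$ such that, near $y$,
\[
\text{(i)}\quad\psi\leq0\ \text{ on }\Oc,\qquad\text{or}\qquad\text{(ii)}\quad\psi\geq0\ \text{ on }M\setminus\Oc .
\]
\end{lem}
\begin{proof}
Suppose that $\psi$ exists. Put $D=\Oc$ and $\epsilon=1$ in case (i), and $D=M\setminus\Oc$ and $\epsilon=-1$ in case (ii). Then $\epsilon\psi\leq0$ on $D$ near $y$. We use product coordinates $z=(t,x)$, shifted so that $y=0$.

\emph{Phases.} For $\mu>0$, let $S$ be the local solution of
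\[
g^{-1}(dS,dS)=0,\qquad dS(y)=k,\qquad S(0,x)=k\cdot(0,x)-\epsilon\mu|x|^2 ,
\]
and define $S'$ in the same way from $k'$. Differentiating the eikonal equation shows that the contraction of $k^\sharp$ with the Hessian of $S$ at $y$ is independent of $\mu$. The $\mu$-dependent part of the quadratic Taylor polynomial of $S$ is therefore $-\epsilon\mu|\pi z|^2$, where $\pi$ projects onto $\{t=0\}$ along $k^\sharp$. The same holds for $S'$ with a projection $\pi'$. As $k$ and $k'$ are not parallel, $|\pi z|^2+|\pi'z|^2$ is positive definite. We may thus fix $\mu$ so large that $\Phi:=\epsilon(S+S')\leq\epsilon\psi-|z|^2$ near $y$. On a small neighbourhood $U$ of $y$ we then have $dS,dS'\in\Nc^+$ and
\begin{equation}\label{eq strict}
\Phi\leq-|z|^2\quad\text{on }D\cap U .
\end{equation}

\emph{Solutions.} Choose $\delta>0$ so that both geodesics lie in $U$ for $|t|\leq\delta$, and in $\Oc$ for $-\delta\leq t<0$. Fix a real $\chi\in\Cc_0^\infty(U\cap\{|t|<\delta/2\})$ equal to one near $y$. The transport equations
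\[
(2\nabla S\cdot\nabla+\Box_gS)\,b_j=-Pb_{j-1},\qquad j\geq0,\quad b_{-1}=0,
\]
have real solutions for $|t|\leq\delta$ with $b_0(y)=1$, all supported in an arbitrarily thin tube of integral curves of $\nabla S$. An asymptotic sum $b\sim\sum_j(\iu\lambda)^{-j}b_j$ gives $\varphi_\lambda=e^{\iu\lambda S}b$ with $P\varphi_\lambda=O(\lambda^{-\infty})$ in $\Cc^\infty$ as $\lambda\to+\infty$.

Let $\eta(t)$ be smooth, equal to zero for $t\leq-3\delta/4$ and to one for $t\geq-\delta/2$. Set $f_\lambda=-[P,\eta]\varphi_\lambda$. For a thin tube, the $f_\lambda$ are supported in a fixed compact subset of $\Oc$. Since $P(\eta\varphi_\lambda)=-f_\lambda+O(\lambda^{-\infty})$ for $t<\delta$, and $\eta\varphi_\lambda$ vanishes in the past,
\begin{equation}\label{eq WKB}
Ef_\lambda=\varphi_\lambda+O(\lambda^{-\infty})\qquad\text{for }|t|<\delta/2 .
\end{equation}
On compact subsets of $M$, $Ef_\lambda$ is polynomially bounded in $\lambda$. By (E2), it is $O(\lambda^{-\infty})$ away from the null geodesics that continue the tube. Construct $b'$ and $f'_\lambda$ from $S'$ in the same way. By the hypothesis on the geodesics, we can make the tubes so thin that their continuations have no common point in the compact set $Z=\partial\Oc\cap\supp(1-\chi)$.

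\emph{Use of the Hadamard condition.} Since $dS\in\Nc^+$, \eqref{eq Had} implies
\[
\|A^+f_\lambda\|^2\leq\|A\|\,W_\rho(\bar f_\lambda,f_\lambda)=O(\lambda^{-\infty}).
\]
The same is true of $\|A^-\bar f'_\lambda\|=\|A^+f'_\lambda\|$. Consequently
\[
\int_\Oc Ef_\lambda\,Ef'_\lambda\vol=\ip{A^+\bar f'_\lambda}{A^+f_\lambda}+\ip{A^-\bar f'_\lambda}{A^-f_\lambda}=O(\lambda^{-\infty}).
\]
Also, $\int\zeta\,Ef_\lambda\,Ef'_\lambda\vol=O(\lambda^{-\infty})$ for every $\zeta\in\Cc_0^\infty(M)$, because by (E2) the wave-front set of the kernel of $E\zeta E$ contains no pair of covectors with the same time-orientation. Now $(1-\chi)\rho$ is smooth outside $Z$, and $Ef_\lambda\,Ef'_\lambda=O(\lambda^{-\infty})$ near $Z$. It follows that $\int_D\chi\,Ef_\lambda\,Ef'_\lambda\vol=O(\lambda^{-\infty})$ for $D=\Oc$. Taking $\zeta=\chi$ gives the same for $D=M\setminus\Oc$.

Write $bb'\sim\sum_j(\iu\epsilon\lambda)^{-j}c_j$, so that the $c_j$ are real and $c_0(y)=1$. Inserting \eqref{eq WKB} and renaming $\epsilon\lambda$ as $\lambda$, we obtain
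\begin{equation}\label{eq decay}
\sum_{j=0}^d(\iu\lambda)^{-j}\int_D\chi c_j\,e^{\iu\lambda\Phi}\vol=O(|\lambda|^{-d-1})
\end{equation}
as $\epsilon\lambda\to+\infty$. By complex conjugation, this holds for both signs of $\lambda$.

\emph{The contradiction.} Consider the continuous, polynomially bounded function
\[
F(s)=\int_{D\cap\{\Phi>s\}}\chi\sum_{j=0}^d\frac{(\Phi-s)^j}{j!}\,c_j\vol .
\]
For $\lambda\neq0$, its distributional transform $\int e^{\iu\lambda s}F(s)\,ds$ is $(\iu\lambda)^{-1}$ times the left-hand side of \eqref{eq decay}. This is $O(|\lambda|^{-d-2})$, so $F\in\Cc^d(\mathbb{R})$. By \eqref{eq strict}, $F$ vanishes for $s\geq0$. Hence $F(-r)=o(r^d)$ as $r\downarrow0$.

On the other hand, on $D\cap U\cap\{\Phi>-r\}$ we have $|z|^2<r$ and $0<\Phi+r\leq r$. The integrand of $F(-r)$ is therefore at least $1/2$ there for small $r$. This set has volume at least a constant times $r^d$, because $\Phi$ is Lipschitz and $D$ contains a truncated open cone with vertex $y$. Thus $F(-r)$ is bounded below by a positive multiple of $r^d$, a contradiction.
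\end{proof}

As an illustration, let $\Oc=(0,T)\times\Sigma$ be an ultrastatic slab with $\Sigma$ compact. Take $\psi=2(t-T)$ and $k,k'=dt\pm\xi$, with $\xi$ a unit covector on $\Sigma$. By the lemma, the SJ-state can be Hadamard only if the two geodesics always meet again at $t=0$, that is, only if every geodesic of $\Sigma$ has period $2T$. This is a geometric counterpart of the exceptional set of durations in \cite{FV12b}.

From now on, $\Oc$ satisfies the hypothesis of Theorem~\ref{thm rigid} and has a Hadamard SJ-state. Lemma~\ref{lem touch} then applies to every non-parallel pair of entering covectors, and the rest of the argument is geometric.

\begin{lem}\label{lem generators}
Every point of $\Sc$ has a generator. Followed to the past, a generator stays in $\Sc$ for as long as it stays in $I^+(\Oc)$, and it never meets $\Oc$.
\end{lem}
\begin{proof}
Suppose that $y\in\Sc$ has no generator, so that $J^-(y)\setminus\{y\}\subset I^-(\Oc)$. Let $y_n\in I^+(y)$ decrease to $y$ along a timelike geodesic. The closed sets $K_n=J^-(y_n)\setminus I^-(\Oc)$ decrease to $\{y\}$.

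Let $\Sigma'$ be a level set of $t$ to the past of $y$. The compact sets $J^-(y_n)\cap\Sigma'$ decrease to a subset of the open set $I^-(\Oc)$, and so lie in it for large $n$. Then $K_n\subset J^-(y_n)\cap J^+(\Sigma')$ is compact. We may therefore fix $n$ such that $K_n$ and the segment from $y$ to $y_n$ lie in a convex normal neighbourhood contained in $I^+(\Oc)$.

Let $\ell$ be the squared geodesic interval from $y_n$ in this neighbourhood, positive for timelike separation. Since $\ell(y)>0$, the maximum of $\ell$ on $K_n$ is attained at a point $z\in I^-(y_n)$. Near $z$, the set $K_n$ coincides with $M\setminus\Oc$. So $\psi=\ell(z)-\ell$ is nonnegative on $M\setminus\Oc$ near $z$, and $d\psi(z)$ is future-directed timelike. It follows that $z\in\Sc$ and that all future-directed null covectors at $z$ are entering. Writing $d\psi(z)$ as a sum of two of them contradicts case (ii) of Lemma~\ref{lem touch}.

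Next, suppose that a generator leaves $\partial I^-(\Oc)$ at a point of $I^+(\Oc)$. This point lies in $\Sc$, and so has a generator, whose direction must be different. The resulting broken null geodesic contradicts the achronality of $\Sc$. Finally, a past-directed causal curve that has left $I^+(\Oc)$ cannot return to it, so a generator never meets $\Oc$.
\end{proof}

Near any of its points, $\Sc$ is a graph $t=\tau(x)$ over a coordinate ball in $\Sigma$, with $\Oc$ given by $t<\tau(x)$. We identify $v\in\mathbb{R}^{d-1}$ with the covector $dt-v\cdot dx$ at $(\tau(x),x)$. The timelike covectors then form an open ellipsoid $\Tc(x)$, which depends continuously on $x$. The generators form a subset $\Gc(x)\subset\partial\Tc(x)$. The next lemma is the semiconvexity property of horizons \cite{CDGH01}; we include the short proof.

\begin{lem}\label{lem concave}
On a sufficiently small ball, $\tau(x)-C|x|^2$ is concave for some $C>0$. The superdifferential
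\[
\partial^+\tau(x)=\{v\mid\tau(x')\leq\tau(x)+v\cdot(x'-x)+C|x'-x|^2\text{ for all }x'\text{ in the ball}\}
\]
equals $\conv\Gc(x)$.
\end{lem}
\begin{proof}
Work in a convex normal neighbourhood of $y_0\in\Sc$ contained in $I^+(\Oc)$. For a small $\delta>0$ and all $y\in\Sc$ near $y_0$, each generator at $y$ reaches the level $t=t(y_0)-\delta$ at a point $z$ in a fixed compact part of this neighbourhood. By Lemma~\ref{lem generators}, the segment from $y$ to $z$ lies in $\Sc$. In particular, limits of generators are generators, and $\Gc(x)$ is compact.

Since $J^+(z)$ misses $I^-(\Oc)$, the future light cone of $z$ lies above the graph of $\tau$, and it touches the graph at $y$. Near $y$ the cone is the graph of a smooth function, whose second derivatives are bounded uniformly in $y$ and $z$. A continuous function with such upper supports at every point becomes concave on subtracting $C|x|^2$, for large $C$.

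The conormal of the cone at $y$ is the covector of the generator, so $\Gc(x)\subset\partial^+\tau(x)$. Wherever $\tau$ is differentiable, its gradient therefore belongs to the nonempty set $\Gc(x)$. The superdifferential of a concave function is the closed convex hull of the limits of its gradients \cite[Thm.~25.6]{Roc70}. Hence $\partial^+\tau(x)=\conv\Gc(x)$.
\end{proof}

We call a point of $\Sc$ \emph{singular} if it has more than one generator. As ellipsoids are strictly convex, this means that $\partial^+\tau(x)$ meets $\Tc(x)$. The last part of the following proof adapts an argument for the propagation of singularities of semiconcave functions \cite{AC99,Yu06}.

\begin{lem}\label{lem tip}
Singular points exist. At a singular point, every past-directed null geodesic is a generator.
\end{lem}
\begin{proof}
Suppose that there is no singular point. Then each $\partial^+\tau(x)$ is a single null covector, so $\Sc$ is a $\Cc^1$ null hypersurface \cite[\S25]{Roc70}. By Peano's theorem, a future-directed null curve in $\Sc$ starts at each of its points. But for $z\in\Oc$, a point maximising $t$ on the compact set $J^+(z)\cap\overline{\Oc}$ lies in $\Sc$, and no such curve can start there. So singular points exist.

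We next show that they are countable in each ball of Lemma~\ref{lem concave}. Let $v\in\partial^+\tau(x)\cap\Tc(x)$. The function
\[
\psi(t,x')=t-\tau(x)-v\cdot(x'-x)-C|x'-x|^2
\]
is nonpositive on $\Oc$ near $(\tau(x),x)$. Every chord of $\Tc(x)$ through $v$ expresses $d\psi$ at this point as a sum of two non-parallel future-directed null covectors. By case (i) of Lemma~\ref{lem touch}, at least one endpoint of the chord lies in $\Gc(x)$. Thus $\partial^+\tau(x)$ is not contained in an affine hyperplane through $v$, as one sees by taking a chord transversal to that hyperplane. Being convex, $\partial^+\tau(x)$ has nonempty interior. The sets $\partial^+\tau(x)-2(C+1)x$ are the superdifferentials of a strictly concave function, and so are pairwise disjoint. Only countably many of them can have nonempty interior.

Finally, let $v_0\in\partial^+\tau(x_0)\cap\Tc(x_0)$. Let $x(v)$ be the unique maximiser, on a small closed ball around $x_0$, of the strictly concave function
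\[
x\longmapsto\tau(x)-v\cdot x-(C+1)|x-x_0|^2 .
\]
Then $x(v)$ is continuous and $x(v_0)=x_0$. For $v$ near $v_0$ the maximum is interior, so
\[
v+2(C+1)(x(v)-x_0)\in\partial^+\tau(x(v)).
\]
By continuity this vector also lies in $\Tc(x(v))$, so the point over $x(v)$ is singular. A continuous map from a ball to a countable subset of $\mathbb{R}^{d-1}$ is constant. Hence $x(v)=x_0$ and $v\in\partial^+\tau(x_0)$ for all $v$ near $v_0$. This shows that $\partial^+\tau(x_0)\cap\Tc(x_0)$ is open, as well as closed, in $\Tc(x_0)$. Thus $\conv\Gc(x_0)$ is the whole closed ellipsoid, and $\Gc(x_0)=\partial\Tc(x_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm rigid}]
Let $p_+\in\Sc$ be a singular point. The set $\partial J^-(p_+)$ is covered by past-directed null geodesics from $p_+$. By Lemmas~\ref{lem tip} and~\ref{lem generators}, it does not meet $\Oc$. Now $\Oc$ is connected, and it meets $I^-(p_+)$ because $p_+\in I^+(\Oc)$. Hence $\Oc\subset I^-(p_+)$.

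Reversing the time-orientation changes the sign of $E$, transposes $W_\rho$ and exchanges $\Nc^\pm$, so it preserves the hypotheses. There is thus also $p_-\in\partial\Oc$ with $\Oc\subset I^+(p_-)$. Since $p_\pm\in\overline{\Oc}$, we conclude that
\[
\Oc\subset I^+(p_-)\cap I^-(p_+)\subset I^+(\Oc)\cap I^-(\Oc)=\Oc .\qedhere
\]
\end{proof}

\section{Summary}

The SJ prescription gives a pure quasifree Hadamard state whenever the weight is smooth along the light rays that meet its domain, apart from transversal jumps across null hypersurfaces. This covers the softened SJ-states, including those of \cite{BF14}, on all globally hyperbolic spacetimes, and the original SJ-state on all regular double cones. In a convex spacetime, double cones are the only regions for which the original prescription succeeds.

These results are compatible with the known obstructions. The state of a double cone depends on the whole double cone, so it is not local in the sense of \cite{FV12a}. Theorem~\ref{thm cone} concerns the open double cone only, and does not remove the singular behaviour at the boundary found in \cite{FV13,ZY22}.

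We have not classified the regions on whose boundary light rays refocus, nor treated double cones that fail to be regular. Weights without compact support, for which $A$ may be unbounded, also remain to be studied.

\end{document}
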